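\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\rnwd}{\mathfrak{r}_{\mathsf{nwd}}}
\newcommand{\rsc}{\mathfrak{r}_{\mathsf{scattered}}}
\newcommand{\irr}{\mathfrak{irr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{$Con(\mathfrak{r}_{\mathsf{nwd}}=\kappa<\mathfrak{irr}=\lambda)$}
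\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\mathfrak{r}_{\mathsf{scattered}}=\mathfrak{r}_{\mathsf{nwd}}=\kappa$ and $\mathfrak{irr}=\mathfrak{i}=2^\omega=\lambda$ is consistent for any two regular uncountable cardinals $\kappa<\lambda$, and for many singular ones. No large cardinals are used. This extends a theorem of Cancino-Manr\'iquez, who obtained the pair $(\omega_1,\omega_2)$.
\end{abstract}

\maketitle

\section{Introduction}

A space without isolated points is irresolvable if it cannot be divided into two dense sets. The irresolvability number $\irr$, due to Scheepers \cite{Sch}, is the least $\pi$-weight of a countable irresolvable $T_3$ space. It is closely tied to the reaping numbers of the rationals. Cancino-Manr\'iquez, Hru\v{s}\'ak and Meza-Alc\'antara \cite{CHM} proved $\rsc\leq\irr$. Balcar, Hern\'andez-Hern\'andez and Hru\v{s}\'ak \cite{BHH} proved $\mathsf{cof}(\mathcal M)\leq\rnwd=\mathfrak r_\Q\leq\mathfrak i$. Each paper asked whether its upper bound can be strict, and Cancino-Manr\'iquez \cite{Can} answered both questions with a model of
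$$\rsc=\rnwd=\omega_1<\omega_2=\irr=\mathfrak i=2^\omega.$$
He also obtained $\mathfrak r_\Q<\mathfrak u_\Q$ with the same values. His models come from countable support iterations, a method which cannot make the continuum larger than $\omega_2$, and we know of no other published pair of values for $\rnwd<\irr$. Our main theorem gives all regular pairs.

\begin{thm}\label{main}
Assume $V=L$. Let $\kappa\leq\lambda$ be cardinals with $\cf(\kappa)>\omega$ and $\cf(\lambda)>\omega_1$. There is a cofinality preserving forcing extension in which
$$\mathsf{cof}(\mathcal M)=\mathfrak r=\rsc=\rnwd=\kappa\quad\text{and}\quad\irr=\mathfrak i=\mathfrak u=\mathfrak u_\Q=2^\omega=\lambda.$$
\end{thm}

Almost all the work goes into the case $\kappa=\omega_1$. Let $(\star_\lambda)$ be the statement: \emph{for every saturated ideal $I$ on $\omega$ and every family of fewer than $\lambda$ $I$-positive sets, one set splits all members of the family.}

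\begin{thm}\label{core}
Assume $\mathsf{GCH}$, $\cf(\lambda)>\omega_1$, and that there is a cofinal Kurepa family on $\lambda$. There is a proper $\omega_2$-c.c.\ forcing $\PP$ with the Sacks property which forces $2^\omega=\lambda$, $(\star_\lambda)$, and that every subset of $\Q$ contains or is disjoint from a somewhere dense set of the ground model.
\end{thm}

The usual replacement for an iteration, a countable support product, does not help here. Identify $\Q$ with $\omega^{<\omega}$ so that the cones form a $\pi$-base, let $y_0,y_1,\ldots$ be side-by-side Sacks reals, and let $x$ be the set of $s$ for which $\sum_{j<|s|}y_j(s(j))$ is odd. If a condition leaves $y_{|t|}(n)$ undecided, it decides ``$s\in x$'' for no $s\supseteq t\cat n$. So no somewhere dense set of the ground model is contained in $x$ or disjoint from it. (This is at odds with the assertion about products in \cite[Theorem 4.6]{BFK}. Nothing below depends on it.)

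The strategy is to use a forcing between a product and an iteration. Its coordinates may depend on one another, but each set from a fixed family depends on only finitely many bits outside itself. This is restrictive enough to give the $\omega_2$-c.c. It also leaves enough freedom to make names constant on somewhere dense sets, by a partition theorem proved in Section 3. Each coordinate splits the positive sets of one saturated ideal. Sections 4 to 6 prove Theorem \ref{core}, and Section 7 adds Cohen reals to reach the other values of $\kappa$.

Several ideas are borrowed. At a single coordinate our conditions are a version of those of Shelah \cite{She}. We also use his device of playing several games with disjoint losses, in the form given to it for saturated ideals in \cite{Can}. Behind both papers is the model of $\mathfrak r<\mathfrak u$ of Goldstern and Shelah \cite{GS}. Iterations along well-founded partial orders are due to Groszek and Jech \cite{GJ}, and Kanovei \cite{Kan} treats such iterations of Sacks forcing geometrically. The proof in Section 3 adapts the exchange of quantifiers of Halpern and L\"auchli \cite{HL}.

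\section{Preliminaries and basic notions.}

We write $\rnwd$ and $\rsc$ for the reaping numbers of $\mathcal P(\Q)$ modulo the nowhere dense and the scattered sets. The cardinal $\mathfrak u_\Q$ is the least size of a base of a maximal filter of dense subsets of $\Q$. Fix a base $\{O_m:m\in\omega\}$ of non-empty open subsets of $\Q$.

\begin{prp}[See \cite{BHH,Bla,Can,CHM}]\label{known}
$\mathsf{cov}(\mathcal M)\leq\mathfrak r\leq\rsc\leq\rnwd$, $\mathsf{cof}(\mathcal M)\leq\rnwd$ and $\irr\leq\mathfrak i$. There is a countable irresolvable Hausdorff space of $\pi$-weight at most $\mathfrak u_\Q$.
\end{prp}

Ideals on $\omega$ contain the finite sets, and we allow the improper ideal $\mathcal P(\omega)$. An ideal $I$ is \emph{saturated} if there is no uncountable family of $I$-positive sets whose pairwise intersections lie in $I$.

\begin{lemma}\label{star}
$(\star_\lambda)$ implies that $\irr$, $\mathfrak i$, $\mathfrak u$ and $\mathfrak u_\Q$ are at least $\lambda$.
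\end{lemma}

\begin{proof}
Take a $T_1$ topology on $\omega$ without isolated points. For each $n$ choose a free ultrafilter converging to $n$, and let $I$ consist of the sets which belong to none of them. Then $I$ is saturated and non-empty open sets are $I$-positive. A set which splits all members of a $\pi$-base is dense and co-dense. Now use Proposition \ref{known}. For $\mathfrak u$, apply $(\star_\lambda)$ to maximal ideals.
\end{proof}

\begin{dfn}
A cofinal Kurepa family on $\lambda$ is a family $\mathcal K$ of countable subsets of $\lambda$ such that every countable $T\subseteq\lambda$ is contained in a member of $\mathcal K$ and has only countably many traces $K\cap T$, $K\in\mathcal K$.
\end{dfn}

\begin{prp}[Todorcevic, see \cite{Tod} and {\cite[Section 2]{Bri}}]\label{kurepa}
If $V=L$, there is a cofinal Kurepa family on every uncountable cardinal.
\end{prp}

\noindent\textbf{Notation.} For a set of ordinals $W$ let $X_W=(2^\omega)^W$. Elements of $W$ are \emph{coordinates} and elements of $W\times\omega$ are \emph{bits}. We write $a\rs S$ both for sets of coordinates and for sets of bits. If $\sigma$ assigns finite binary strings to finitely many coordinates, the \emph{cell} $[\sigma]$ is the set of points extending $\sigma$. It is the range of the map $\iota_\sigma$ which prefixes $\sigma(i)$ to $a(i)$ for each $i\in\dom\sigma$.

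A map $f:X_W\to X_W$ \emph{respects} $C$ if $f(a)\rs C$ depends only on $a\rs C$. It is \emph{triangular} if $f(a)(i)$ depends only on $a\rs(i+1)$. In that case its \emph{section} $f_{i,a}:2^\omega\to2^\omega$ sends $u$ to the $i$-th coordinate of the image of $a$ with $a(i)$ replaced by $u$. The section depends only on $a\rs i$. Writing composition by juxtaposition, we have
$$(fg)_{i,a}=f_{i,g(a)}\,g_{i,a}.$$

\section{A partition theorem.}

In this section $T$ is a countable set of ordinals, and $\cR=\{R_m:m\in\omega\}$ is a family of subsets of $T$. We assume that $\cR$ contains $T$ and its initial segments, is closed under finite intersections, and is well-founded under inclusion. Fix increasing finite sets $E_n$ with union $T$, and put $S_n=E_n\times n$.

For $W\subseteq T$, let $\Phi_n(W)$ be the set of triangular maps $X_W\to X_W$, not necessarily continuous, which respect $R_m\cap W$ for all $m<n$ and do not change the bits in $S_n$. These sets decrease with $n$ and are closed under composition. If $W$ is split into finitely many pieces $W_l$, a product of members of the $\Phi_n(W_l)$ lies in $\Phi_n(W)$.

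\begin{thm}\label{partition}
For every $\chi:\Q\times X_T\to2$ there are a non-empty open $O\subseteq\Q$, a cell $[\sigma]$ and $\varepsilon<2$ with the following property. For every $n$ there are $\varphi\in\Phi_n(T)$ and a finite $A\subseteq O$, meeting each $O_m\subseteq O$ with $m\leq n$, such that $\chi(s,\varphi(a))=\varepsilon$ for all $s\in A$ and $a\in[\sigma]$.
\end{thm}

The induction needs a statement with parameters. A \emph{scale} is a preordered set $Y$ with a decreasing sequence of subsets $Y_n$, its levels. Products of scales are formed coordinatewise. A set $D\subseteq Y$ is \emph{large} if it is downward closed and
$$\forall k\ \exists n\ \forall y\in Y_n\ \exists y'\in D\cap Y_k\ (y'\leq y).$$
Applying this to two large sets in succession shows that finite intersections of large sets are large.

A \emph{system} is a set with a family of subsets called cells and a decreasing sequence $\cG_n$ of families of non-empty subsets, the \emph{$n$-fine} sets. We require that each cell meets all $n$-fine sets once $n$ is large. Ordered by inclusion, $\cG=\cG_0$ is a scale. In a product of systems, cells and $n$-fine sets are products. We use two kinds of systems:
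\begin{itemize}
\item $\Q$, with cells $O_m$, where a set is $n$-fine if it meets $O_0,\ldots,O_n$;
\item $X_W$, with its cells, where the $n$-fine sets are the ranges of members of $\Phi_n(W)$.
\end{itemize}

\begin{dfn}
A system is good if (H) implies (C) whenever $Y$ is a scale and a downward closed $D_u\subseteq Y$ is given for each point $u$.
\begin{enumerate}
\item[(H)] For every cell $Z$ and every $k$ there is $n$ such that for all $A\in\cG_n$ and $y\in Y_n$ there are $u\in A\cap Z$ and $y'\in D_u\cap Y_k$ with $y'\leq y$.
\item[(C)] The set $\{(A,y):y\in D_u\text{ for all }u\in A\}$ is large in $\cG\times Y$.
\end{enumerate}
A set $W\subseteq T$ is tame if $\cS\times X_W$ is good for every good system $\cS$.
\end{dfn}

The system $\Q$ is good. Indeed, given $k$, let $n_{k+1}=k$, and for $m\leq k$ let $n_m\geq n_{m+1}$ witness (H) for $O_m$ and $n_{m+1}$. Starting from $A$ and $y$ of level $n_0$, choose $u_m\in A\cap O_m$ and extend $y$ into $D_{u_m}$ for $m=0,\ldots,k$ in turn. The set $\{u_0,\ldots,u_k\}$ is $k$-fine.

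\begin{lemma}\label{tame}
If $R\in\cR$ and $U$ is a finite, possibly empty, union of members of $\cR$, then $W=R\setminus U$ is tame.
\end{lemma}

\begin{proof}
We use induction on $R$, and may assume $W\neq\emptyset$. Let $\cS$ be good, and let the sets $D_{u,v}\subseteq Y$ satisfy (H) for $\cS\times X_W$. We first prove:
\begin{quote}
$(*)$ For every $k$ there is $n\geq k$ such that for all $n$-fine $A$ in $\cS$, $\varphi\in\Phi_n(W)$ and $y\in Y_n$ there are a $k$-fine $A'\subseteq A$ and $y'\leq y$ in $Y_k$ as follows: for each $u\in A'$ there is $\xi\in\Phi_k(W)$ with $y'\in D_{u,v}$ for all $v\in\ran(\varphi\xi)$.
\end{quote}
Let $\gamma=\max(W\cap E_k)$, or $\gamma=\min W$ if $W\cap E_k=\emptyset$. Let $W'$ be the union of $W\cap\gamma$ and of the sets $W\cap R_m$ with $m<k$ and $R\not\subseteq R_m$. The sets $R\cap\gamma$ and these $R\cap R_m$ are members of $\cR$ properly contained in $R$. So, by induction, $W'$ is a disjoint union of tame sets $W_1,\ldots,W_l$, and $\cS'=\cS\times X_{W_1}\times\dots\times X_{W_l}$ is good. Put $W''=W\setminus W'$.

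Make $\Phi_0(W)$ a scale, with equality as its order and with levels $\Phi_n(W)$. For each assignment $\rho$ to the bits of $S_k$ in the coordinates $W''$, and each point $(u,w)$ of $\cS'$, let
$$D^\rho_{u,w}=\{(y,\varphi):y\in D_{u,\varphi(w,z)}\text{ for some }z\in[\rho]\}.$$
These sets satisfy (H) for $\cS'$. To see this, take a cell $Z\times[\tau]$ of $\cS'$ and apply the given (H) to $Z\times[\tau]\times[\rho]$, with $n$ so large that $S_n$ contains the bits of $\tau$ and $\rho$. If $\psi$ is a product of members of the $\Phi_n(W_j)$ and $\varphi\in\Phi_n(W)$, then $\varphi(\psi\times\mathrm{id})\in\Phi_n(W)$, and $\varphi(w,z)\in[\tau]\times[\rho]$ implies $(w,z)\in[\tau]\times[\rho]$. This is what is needed.

Now intersect the finitely many large sets given by (C), one for each $\rho$. We obtain $n\geq k$ such that for $A,\varphi,y$ of level $n$ there are $A'\subseteq A$, $y'\leq y$ and $\psi\in\Phi_k(W')$, all of level $k$, with $(y',\varphi)\in D^\rho_{u,w}$ for all $u\in A'$, $w\in\ran\psi$ and $\rho$.

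Fix $u\in A'$. For $a\in X_W$ let $a^0$ be $a$ with all bits outside $S_k$ set to $0$. Put $\xi(a)=(w,z)$, where $w=\psi(a^0\rs W')$ and $z$ is a chosen witness for $u$, $w$ and the $\rho$ extended by $a$. Then $z$ depends only on coordinates up to $\gamma$, and no element of $W''$ is below $\gamma$, so $\xi$ is triangular. It respects $R_m\cap W$ for $m<k$, because this set is either $W$ or a subset of $W'$. Thus $\xi\in\Phi_k(W)$, and $(*)$ is proved.

Finally consider the scale of pairs $(B,y)$, with $B$ a fine subset of $X_W$, and let $D^*_u=\{(B,y):y\in D_{u,v}\text{ for all }v\in B\}$. Given a cell of $\cS$, apply $(*)$ with $k$ so large that every $k$-fine set meets it. This shows that the $D_u^*$ satisfy (H) for $\cS$. The resulting (C) is exactly (C) for $\cS\times X_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partition}]
By Lemma \ref{tame}, $\Q\times X_T$ is good. Let $Y$ have one point, lying in every level, and let $D_{s,a}$ be $Y$ if $\chi(s,a)=1$ and $\emptyset$ otherwise. If (H) holds, (C) gives the theorem with $O=\Q$, $\sigma=\emptyset$ and $\varepsilon=1$. If (H) fails at the cell $O\times[\sigma]$, then for every $n$ the value of $\chi$ is $0$ on the part of some $n$-fine set inside this cell. For large $n$, members of $\Phi_n(T)$ map $[\sigma]$ into itself, so the theorem holds with $\varepsilon=0$.
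\end{proof}

\section{The forcing.}

In Sections 4 to 6 we assume the hypotheses of Theorem \ref{core} and write $X=X_\lambda$. A \emph{support} of $f:X\to X$ is a countable set which $f$ respects and outside which $f$ changes no coordinate. We say that $f$ is \emph{supported in} $W$ if it has a support contained in $W$. Continuous maps with a support are reinterpreted in generic extensions in the usual way.

A \emph{candidate} is a pair $(\Lambda,\dot J)$ with $\Lambda\in[\lambda]^{\leq\omega_1}$, where $\dot J$ is a set of pairs $(\dot A,p)$, each $\dot A$ is a countable set of pairs $(\check n,q)$, and all the $p,q$ are continuous maps supported in $\Lambda$. There are $\lambda^{\omega_1}=\lambda$ candidates. List them as $\langle(\Lambda'_i,\dot J_i):i<\lambda\rangle$, each appearing $\lambda$ times.

Well-order a cofinal Kurepa family, with $\emptyset$ added as its first member. For countable $Y\subseteq\lambda$ let $\cl(Y)$ be the first member containing $Y$. Call $C\subseteq\lambda$ \emph{closed} if $\cl(Y)\subseteq C$ for all countable $Y\subseteq C$, and $\Lambda_j\subseteq C$ for all $j\in C$. Here, by recursion, $\Lambda_i=\Lambda_i'$ if $\Lambda'_i$ is a closed subset of $i$, and $\Lambda_i=\emptyset$ otherwise. Let $\cC$ consist of the closed sets and the sets $\Lambda_i\cup\{i\}$. Note that a member of $\cC$ which contains $i$ includes $\Lambda_i$.

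\begin{lemma}\label{traces}
For countable $T\subseteq\lambda$, the family $\{C\cap\gamma\cap T:C\in\cC,\ \gamma\leq\lambda\}$ is countable, closed under finite intersections and well-founded.
\end{lemma}

\begin{proof}
For closed $C$ we have $C\cap T=\cl(C\cap T)\cap T$, so the family is countable. Intersections of closed sets are closed, and with the preceding note this shows that $\cC$ is closed under finite intersections.

Suppose $Y_0\supsetneq Y_1\supsetneq\ldots$ are in the family. We may assume that they have the same supremum $\gamma$. Then $Y_n\cap\gamma=C_n\cap\gamma\cap T$ with $C_n$ closed. The sets $\cl(Y_n\cap\gamma)$ do not increase in the well-order, so they are eventually equal to one $K$. Since $Y_n\cap\gamma\subseteq K\subseteq C_n$, we get $Y_n\cap\gamma=K\cap\gamma\cap T$ for all large $n$, a contradiction.
\end{proof}

\begin{dfn}
A map $g:2^\omega\to2^\omega$ is uniform if there are $n_0<n_1<\ldots$ such that $g(u)(n_m)=u(m)$ and $g(u)\rs n_m$ depends only on $u\rs m$.

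The literals with variable $m$ are the functions $u\mapsto u(m)$ and $u\mapsto1-u(m)$. A position $l\in\omega$ is literal for $g$, with variable $m$, if $u\mapsto g(u)(l)$ is one of them. Let $L_k(g)$ be the set of positions which are not literal with a variable $\geq k$. For an ideal $I$, we call $g$ $I$-literal if $L_k(g)\in I$ for all $k$.
\end{dfn}

Uniform maps are injective and closed under composition. The variable of a literal position $l$ of a uniform map is at most $l$. If $g,h$ are uniform and $\ran h\subseteq\ran g$, then $g^{-1}h$ is uniform, because the levels $n_m$ of $h$ are among those of $g$.

\begin{dfn}
A continuous triangular map $f:X\to X$ with a support is local if, for each $C\in\cC$, $f(a)\rs C$ depends only on $a\rs C$ and finitely many further bits. A chart is a local map whose sections are uniform.
\end{dfn}

Local maps and charts are closed under composition, and each $\iota_\sigma$ is a chart. Replacing $f$ by $f\iota_\sigma$ is called \emph{passing to a cell}. By passing to a cell, a local map can be made to respect any finitely many members of $\cC$.

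\begin{lemma}\label{inverse}
Charts are injective. If $p$ is a chart and $p(a)\rs C$ depends only on $a\rs C$ and $a\rs S$, where $S$ is a set of bits, then $p(a)\rs C$ and $a\rs S$ determine $a\rs C$. If $p,q$ are charts and $\ran q\subseteq\ran p$, then $p^{-1}q$ is a chart.
\end{lemma}

\begin{proof}
If $i$ is the first coordinate where $a$ and $a'$ differ, then $p(a)(i)\neq p(a')(i)$. This gives injectivity. For the second assertion, take $a,a'$ with the same two data. We may change $a'$ outside $C$ to agree with $a$, and then the first difference, if there were one, would lie in $C$.

It follows that $p^{-1}q$ is triangular with uniform sections. It is local by the second assertion, since for finite $S$ finitely many bits of $p(a)$ determine $a\rs S$, by compactness.
\end{proof}

\begin{dfn}\label{forcing}
By recursion on $i<\lambda$ we assign to each $y\in X$, in any generic extension, an ideal $I_i(y)$ depending only on $y\rs\Lambda_i$.
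\begin{enumerate}
\item A chart $p$ is valid at $i$ if, in every generic extension and for every $a$, the section $p_{i,a}$ is $I_i(p(a))$-literal.
\item For closed $\Lambda$, $\PP_\Lambda$ is the set of charts supported in $\Lambda$ and valid at all $i\in\Lambda$, with $q\leq p$ if $\ran q\subseteq\ran p$. We put $\PP=\PP_\lambda$.
\item A point $y$ is $\Lambda$-generic if $G_y=\{p\in\PP_\Lambda:y\in\ran p\}$ is $\PP_\Lambda$-generic over $V$. We let $\dot y$ name the point of $X_\Lambda$ which extends every $\sigma$ with $\iota_\sigma$ in the generic filter.
\item A candidate $(\Lambda,\dot J)$ with $\Lambda$ closed is a task if $\dot J$ is a $\PP_\Lambda$-name for a saturated ideal and the following holds.
\begin{enumerate}
\item[(T)] For each countable $R\subseteq\Lambda$ there is $j\in\Lambda\setminus R$ such that $\PP_\Lambda$ forces: if $L:2^\omega\to\mathcal P(\omega)$ is continuous and coded in $V[\dot y\rs R]$, and $L(\beta)\cap L(\beta')\in\dot J$ for all $\beta\neq\beta'$, then $L(\dot y(j))\in\dot J$.
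\end{enumerate}
\item If $\Lambda_i=\Lambda'_i$ and $(\Lambda_i,\dot J_i)$ is a task, we say that $i$ has a task. If so, and $y$ is $\Lambda_i$-generic, $I_i(y)$ is the ideal generated by $\dot J_i[G_y]$. In all other cases $I_i(y)=\mathcal P(\omega)$.
\end{enumerate}
\end{dfn}

The recursion is legitimate because $\Lambda_i\subseteq i$. Identity sections are $I$-literal for every $I$, so $\PP_\Lambda\subseteq\PP$. Two remarks will be used without mention. If $p\in\PP$, then $p\iota_\sigma\in\PP$. If $p\in\PP$ and $d$ is a chart whose sections at $i$ are all the identity, then $pd$ is valid at $i$.

If $q\not\leq p$, then the range of some $q\iota_\sigma$ is disjoint from $\ran p$. As ranges are closed, it follows that a generic filter $G$ consists exactly of the conditions whose range contains $y=\dot y[G]$.

Elementary submodels of $H(\theta)$ are always taken to contain the objects defined so far. Such a model $M$ is \emph{suitable} if it has size $\omega_1$ and is closed under countable sequences. Then $\Lambda=M\cap\lambda$ is closed and $\PP\cap M=\PP_\Lambda$.

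\begin{lemma}\label{projection}
Let $\Lambda$ be closed and let $p\in\PP$ respect $\Lambda$. Let $p^\Lambda$ act as $p$ on $\Lambda$ and as the identity elsewhere. Then $p\leq p^\Lambda\in\PP_\Lambda$. If $q\leq p^\Lambda$ in $\PP_\Lambda$ and $d=(p^\Lambda)^{-1}q$, then $pd$ is a common extension of $p$ and $q$. Consequently $\PP_\Lambda$ is a complete suborder of $\PP$, and $\PP$ is $\omega_2$-c.c.
\end{lemma}

\begin{proof}
Validity at $i\in\Lambda$ involves only the output on $\Lambda$. On $\Lambda$, the chart $p^\Lambda$ agrees with $p$, and $pd$ agrees with $q$. Since $d$ is supported in $\Lambda$, $pd$ is valid at the other coordinates too. The conditions respecting $\Lambda$ are dense, so $\PP_\Lambda$ is a complete suborder.

Let a maximal antichain belong to a suitable $M$, and let $\Lambda=M\cap\lambda$. For $p$ respecting $\Lambda$, some $q\in M$ extends both $p^\Lambda$ and a member of the antichain which lies in $M$. That member is compatible with $p$. So the antichain is contained in $M$.
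\end{proof}

We turn to fusion. Fix a countable $\cN\prec H(\theta)$, an ordinal $\gamma\leq\lambda$ with $T=\cN\cap\gamma$ infinite, a condition $r\in\cN$, and a finite set $\cF\in\cN$ of local maps containing $r$ and the identity. Enumerate $\{C\cap T:C\in\cC\}$ as $\{C_n:n\in\omega\}$. Fix increasing sets $E_n$ with $|E_n|\leq n$ and union $T$, and put
$$S_n=E_n\times n,\qquad \widehat C_n=(C_n\times\omega)\cup S_n.$$

Consider the following game. Round $n$ consists of $4^{|S_n|}$ moves. In each move Player I plays a chart $c$ and Player II answers with a chart $d$. Both must belong to $\cN$ and be supported in $T$, and $rc$ and $rcd$ must be conditions. In round $n$ the answer must also satisfy:
\begin{enumerate}
\item[(A)] $d$ respects $C_0,\ldots,C_n$; $fcd$ respects $C_n$ for all $f\in\cF$; and $cd(a)\rs S_n$ does not depend on $a$.
\end{enumerate}
Player II can always meet (A) by passing to a cell. We call $cd$ the \emph{outcome} of the move.

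\begin{prp}\label{fusion}
Player I has a strategy such that every run has the following properties.
\begin{enumerate}
\item If $c$ is played in round $n$, then $c$ is supported in the union of $E_n$ and the supports of the earlier answers. If $n>0$, then $\ran c$ is covered by the ranges of the outcomes of round $n-1$.
\item If $c$ is played in round $n$, $j\notin E_n$ and $a\in X$, then there are $a'\in X$ and a chart $e$, either the identity or an earlier outcome, such that $(fc)_{j,a}=(fe)_{j,a'}$ for all $f\in\cF$.
\item There is a chart $d^*$ supported in $\gamma$ with $rd^*\in\PP$ such that, for each $n$, $X$ is a finite union of disjoint clopen sets, each mapped by $d^*$ into the range of an outcome of round $n$.
\end{enumerate}
\end{prp}

\begin{proof}
The difficulty is that each answer destroys a small set of literal positions, and the union of these sets may be positive. We therefore run many fusions at once, indexed by a parameter $b\in X_T$ and having almost disjoint losses. At the end, $b$ is read off generic reals supplied by (T).

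\medskip\noindent\emph{Step 1. The strategy.} Before move $t$, in round $n$, Player I has charts $e_t^b\in\cN$ which depend only on $b\rs S_n$. Initially $e_0^b$ is the identity. She maintains:
\begin{enumerate}
\item[(L)] $e_t^b(a)(j)$ depends only on $(a,b)\rs(j+1)$. For each finished round $m$ and each $f\in\cF$, $fe_t^b(a)\rs C_m$ depends only on $(a,b)\rs\widehat C_m$.
\end{enumerate}
Round $n$ has one move for each pair $\sigma,\tau\in2^{S_n}$. In that move she plays $c=e_t^\tau\iota_\sigma$. Let $d$ be the answer. For $j<\lambda$ put
$$D(j)=(j\times\omega)\cap\bigcap\{\widehat C_m:m<n,\ j\in C_m\}.$$
Given $(a,b)$, call $j$ \emph{active} if $(a,b)$ agrees with $(\sigma,\tau)$ on $D(j)\cap S_n$. Let $a'$ be obtained from $a$ by deleting the first $n$ bits of each coordinate in $E_n$. Define $\tilde d_t^b(a)(j)$ to be:
\begin{enumerate}
\item[(a)] $a(j)$, if $j$ is not active;
\item[(b)] $d(a')(j)$, if $j$ is active and $j\notin E_n$;
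\item[(c)] $(a(j)\rs n)\cat d(a')(j)$, if $j\in E_n$ is active, $a(j)\rs n=\sigma(j)$ and $b(j)\rs n=\tau(j)$;
\item[(d)] $(a(j)\rs n)\cat w$ for the remaining active $j\in E_n$. Here $w(l)=d(a')(j)(l)$ if $l$ is literal for $d_{j,a'}$, and $w(l)=a(j)(n-1)$ otherwise.
\end{enumerate}
Put $e_{t+1}^b=e_t^b\tilde d_t^b$.

Whether $l$ is literal for $d_{j,a'}$ depends on finitely many bits of $a'$, and (d) keeps the levels $n_m$ of $d_{j,a'}$. Hence $\tilde d_t^b$ is a chart. It does not change the bits in $S_n$. It belongs to $\cN$, because it is defined from $d$, finite data, and finitely many traces of members of $\cC$ on a countable set in $\cN$; such traces lie in $\cN$ by Lemma \ref{traces}.

By (A) and the definition of $D(j)$, $\tilde d^b_t(a)\rs\widehat C_m$ depends only on $(a,b)\rs\widehat C_m$ for every $m\leq n$. So (L) is preserved. If $(a,b)$ extends $(\sigma,\tau)$, then $e^b_{t+1}(a)=cd(a')$. At the end of the round this has happened for every pair, so (A) gives (L) for $m=n$. Property (1) is now clear.

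Suppose $j\in T$ is active. If a bit $(j',l)$ lies in $D(j)\setminus S_n$, then $j'\in C_m$ whenever $m<n$ and $j\in C_m$. Thus $D(j')\cup(\{j'\}\times\omega)\subseteq D(j)$, and case (b) or (c) applies to $j'$. Therefore
\begin{equation}\label{agree}
\tilde d_t^b(a)\text{ and }\iota_\sigma d(a')\text{ agree on }D(j).
\end{equation}
By (L), $fe^b_t(a)(j)$ depends only on the values of $(a,b)$ on $D(j)\cup(\{j\}\times\omega)$. This set of bits is contained in $D(i)$ whenever $i\in T$ and $j\in\Lambda_i$. The coordinates in $\Lambda_i\setminus T$ lie outside $\cN$ and are never changed. So \eqref{agree} gives, for active $j\in T$,
\begin{equation}\label{copy}
re^b_{t+1}(a)\rs\Lambda_j=rcd(a')\rs\Lambda_j,\quad\text{and}\quad(fe^b_{t+1})_{j,a}=(fcd)_{j,a'}\text{ if }j\notin E_n.
\end{equation}
If $j$ is not active, or $j\notin T$, then $(fe^b_{t+1})_{j,a}=(fe^b_t)_{j,\tilde d^b_t(a)}$. By induction on $t$ we obtain (2), and also that $re^b_{t+1}$ is valid at every $j\notin E_n$.

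\medskip\noindent\emph{Step 2. Validity at $i\in E_n$.} Work in any generic extension and fix $(a,b)\rs i$. Let $I=I_i(re_t^b(a))$, and let $g_\beta$ be the section of $re^b_t$ at $(i,a)$ when $b(i)=\beta$. By recursion on $t$ we attach to $(a,b)\rs i$ a partial function $h$ from $\omega$ to literals and pairwise disjoint sets $K_s\in I$, for $s\in2^{\leq n}$, such that:
\begin{enumerate}
\item[(i)] for each $k$, the set of $l$ where $h(l)$ is undefined or has variable $<k$ is in $I$;
\item[(ii)] $g_\beta(\cdot)(l)=h(l)$ for all $l\in\dom h\setminus\bigcup_{s\subseteq\beta}K_s$;
\item[(iii)] for $l\in\bigcup_sK_s$, $h(l)$ is defined and has variable $<n$.
\end{enumerate}
These imply that each $g_\beta$ is $I$-literal, as required.

When $i$ first enters $E_n$, the section $g_\beta$ does not depend on $\beta$ and is $I$-literal. Let $h$ record its literal positions. Each $K_s$ starts out empty.

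To pass from $t$ to $t+1$, start with the data attached at stage $t$ to $(\tilde d_t^b(a),b)\rs i$. The ideal $I$ is the same. If $i$ is not active, keep these data. Otherwise let $g=d_{i,a'}$, and consider each $l$ such that $h(l)$ has a variable $n+m$.
\begin{itemize}
\item If $m$ is literal for $g$, substitute that literal, with its variable increased by $n$, for $u(n+m)$ in $h(l)$.
\item If not, substitute $u(n-1)$, and put $l$ into a set $K$.
\end{itemize}
Finally add $K$ to $K_{\tau(i)}$. By (iii), $K$ is disjoint from the old sets $K_s$. Cases (c) and (d) show that (ii) and (iii) persist.

By \eqref{agree} and (L), for $\beta\supseteq\tau(i)$ the section $q=(rcd)_{i,a'}$ is the map $u\mapsto g_\beta(\sigma(i)\cat g(u))$, with the old $g_\beta$. It is $I$-literal, by \eqref{copy} and the validity of $rcd$. By the old (ii) and (iii), $K\subseteq L_0(q)$, and a position whose new variable is $n+m$ is literal for $q$ with variable $m$. So $K\in I$ and (i) persists.

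\medskip\noindent\emph{Step 3. The limit.} By the last part of (A), $e_t^b(a)\rs S_n$ no longer changes after round $n$, and it depends only on $(a,b)\rs S_n$. Hence $e^b=\lim_te^b_t$ exists, is continuous in $(a,b)$, and satisfies (L) for all $m$. Its range is contained in each $\ran e_t^b$.

Put $a_t=(e_t^b)^{-1}e^b(a)$. Then $a_t=\tilde d^b_t(a_{t+1})$, and $a_t$ agrees with $a$ on $S_n$ if $t$ is in round $n$ or later. For such $t$ and $i\in E_n$, the section $(e^b)_{i,a}$ is therefore $(e^b_t)_{i,a_t}$ composed with a map which does not change the first $n$ bits. The first $n$ levels of $(e^b_t)_{i,a_t}$ are the same for all these $t$. So $(e^b)_{i,a}$ is uniform, and $e^b$ is a chart.

Fix $i\in T$ and $(a,b)\rs i$, and follow the data of Step 2 along the points $a_t$. The ideal $I=I_i(re^b(a))$ and the set $\dom h$ stay fixed. The variable of $h(l)$ never increases, and $h(l)$ stops changing once its variable is below the number of the round. In round $n$ no position receives a new variable below $n-1$. The set $K_s$ changes only in round $|s|$. Thus the data converge to some $h$ and pairwise disjoint $K_s\in I$, $s\in2^{<\omega}$, which satisfy (i) and (ii) for the sections $g_\beta$ of $re^b$. It follows that
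\begin{equation}\label{ad}
L_k(g_\beta)\cap L_k(g_{\beta'})\in I\qquad\text{for all $k$ and all }\beta\neq\beta'.
\end{equation}

\medskip\noindent\emph{Step 4. Choosing $b$.} By recursion on those $i\in T$ which have a task, let $j(i)\in\Lambda_i$ be given by (T) for the countable set
$$R_i=(\Lambda_i\cap T)\cup\{j(i'):i'\in\Lambda_i\cap T\text{ has a task}\}.$$
Then $j(i)<i$ and $j(i)\notin\cN$. Let $b_a(i)=a(j(i))$ if $i$ has a task, and let $b_a(i)$ be constantly $0$ otherwise. Define
$$d^*(a)=e^{b_a}(a).$$
This map is triangular and supported in $\gamma$. Its sections at $i\in T$ are sections of $e^{b_a}$, and the others are the identity. It is local by (L), since a member of $\cC$ containing $i$ contains $j(i)$. So $d^*$ is a chart. The value of $(a,b_a)\rs S_n$ determines an outcome of round $n$ whose range contains $d^*(a)$.

It remains to check that $rd^*$ is valid at $i\in T$. Let $y=rd^*(a)$ and $b=b_a$. We may assume that $i$ has a task and that $y$ is $\Lambda_i$-generic. Since $y(j(i'))=b(i')$, the point $b\rs(\Lambda_i\cap T)$ belongs to $V[y\rs R_i]$.

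Once $b\rs(\Lambda_i\cap T)$ and finitely many further bits of $a$ and $b$ are fixed, $y\rs(\Lambda_i\cap T)$ is a continuous injective function of $a\rs(\Lambda_i\cap T)$. This follows from (L) and Lemma \ref{inverse}. So $a\rs(\Lambda_i\cap T)\in V[y\rs R_i]$ as well.

By (L) for the trace of $\Lambda_i\cup\{i\}$, the continuous map $(\beta,u)\mapsto g_\beta(u)$ is then coded in $V[y\rs R_i]$. So are the continuous maps $\beta\mapsto L_k(g_\beta)$. By \eqref{ad} and (T), $L_k(g_{y(j(i))})\in I_i(y)$ for all $k$. Since $g_{y(j(i))}=(rd^*)_{i,a}$, we are done.
\end{proof}

\begin{crl}\label{proper}
$\PP$ is proper and has the Sacks property. If $\dot x$ names a subset of $\Q$, then for densely many $p$ there is $\chi:\Q\times X\to2$, continuous in the second variable, such that $p$ forces $\dot x=\{s:\chi(s,p^{-1}(\dot y))=1\}$.
\end{crl}

\begin{proof}
Take $\gamma=\lambda$, and enumerate the dense open sets in $\cN$. In round $n$, let Player II put $rcd$ into the $n$-th one, which he can do by Lemma \ref{inverse}. If $rd^*$ is in the generic filter, then $\dot y$ lies in the range of some $rcd$ from round $n$, so that condition is in the filter too. Hence $rd^*$ is $\cN$-generic.

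Deciding the $n$-th value of a function in round $n$ leaves at most $4^{n^2}$ possibilities, which gives the Sacks property. Deciding in round $n$ whether the $n$-th rational is in $\dot x$ gives $\chi$, by Proposition \ref{fusion}(3).
\end{proof}

\section{Preserving the reaping family.}

\begin{thm}\label{reaping}
$\PP$ forces that every subset of $\Q$ contains or is disjoint from a somewhere dense set of the ground model.
\end{thm}

Fix $\dot x$, $p$ and $\chi$ as in Corollary \ref{proper}. The function $\chi$ depends only on the coordinates in a countably infinite set $T_0$. Apply Theorem \ref{partition} to $T_0$ and the family of Lemma \ref{traces}, obtaining $O$, $\sigma$ and $\varepsilon$. To avoid a clash of notation, write $S^0_n$ for the finite sets of bits used there.

Put $m_0=0$. Enlarging $\sigma$, assume that it is defined exactly on $S^0_{m_1}$ for some $m_1\geq1$. Let $\varphi_0$ be a constant map into $[\sigma]$. Given $m_n$ with $n\geq1$, take $A_n$ and $\varphi_n\in\Phi_{m_n}(T_0)$ from the theorem. By first setting the other bits to $0$, we may assume that $\varphi_n(a)$ depends only on $a\rs S^0_{m_n}$. Choose $m_{n+1}>m_n$ such that $\chi(s,\cdot)$ depends only on $S^0_{m_{n+1}}$ for all $s\in A_n$.

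Let $Z_n=S^0_{m_{n+1}}\setminus S^0_{m_n}$. Say that $a\in X$ \emph{obeys $n$ at $i$} if $a$ agrees with $\varphi_n(a\rs T_0)$ on the bits of $Z_n$ in coordinate $i$. If $a$ obeys $0$ and $n$ at every coordinate, then $\chi(s,a)=\varepsilon$ for all $s\in A_n$.

Define $v:X\to X$ to be the identity outside $T_0$, and for $i\in T_0$ let $v(a)(i)(n)$ be $0$ if $a$ obeys $n$ at $i$ and $1$ otherwise. The map $v$ is local, since for each $C\in\cC$ almost all $\varphi_n$ respect $C\cap T_0$.

\begin{dfn}
Let $B\subseteq\omega$, and let $d$ be a chart with $pd\in\PP$.
\begin{enumerate}
\item $d$ is $B$-ready if for all $i\in T_0$ and $a\in X$, either $d_{i,a}$ is the identity or all values of $(vd)_{i,a}$ vanish on $B$.
\item $d$ is $B$-complete below $\gamma$ if every point of $\ran d$ obeys all $n\in B$ at all $i<\gamma$.
\end{enumerate}
\end{dfn}

Both properties persist when $B$ shrinks. Also, if $d_0$ is $B$-ready, $d$ is supported in $\gamma$ and $d_0d$ is $B$-complete below $\gamma$, then $d_0d$ is $B$-ready.

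\begin{lemma}\label{obey}
Let $\gamma\leq\lambda$, let $B$ be infinite, let $F\subseteq B$ be finite, and let $d_0$ be $B$-ready. There are an infinite $B'$ with $F\subseteq B'\subseteq B$ and a chart $d$ supported in $\gamma$ such that $d_0d$ is $B'$-complete below $\gamma$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$. The case $\gamma=0$ is trivial, and if $T_0\cap\gamma\subseteq\delta$ for some $\delta<\gamma$ we use the hypothesis for $\delta$. Two cases remain.

\medskip\noindent\emph{Case 1: $\gamma=i+1$ and $i\in T_0$.} By induction we may assume that $d_0$ is $B$-complete below $i$. If some $(d_0)_{i,a}$ is not the identity, the same is true on a cell which involves only coordinates below $i$. Passing to that cell finishes the proof, since $d_0$ is $B$-ready. So assume that all these sections are the identity. Passing to a cell below $i$, assume also that $pd_0$ respects $\Lambda_i$ and $\Lambda_i\cup\{i\}$.

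Take almost disjoint infinite sets $B_\xi$, $\xi<\omega_1$, with $F\subseteq B_\xi\subseteq B$. The sets
$$U_\xi=\{l:(i,l)\in Z_n\text{ for some }n\in B_\xi\}$$
are infinite and almost disjoint. Let $K_\xi(a)$ be the set of positions which are literal for $(pd_0)_{i,a}$ with a variable in $U_\xi$. It depends only on $a\rs\Lambda_i$. By validity, the pairwise intersections of these sets lie in $I_i(pd_0(a))$.

Suppose $i$ has a task. Since $\dot J_i$ is saturated and $\PP_{\Lambda_i}$ preserves $\omega_1$, there are $\xi$ and $q\leq(pd_0)^{\Lambda_i}$ in $\PP_{\Lambda_i}$ forcing that $K_\xi(a)\in\dot J_i$, where $a\rs\Lambda_i$ is the preimage of $\dot y$. Extend $pd_0$ by $q$ as in Lemma \ref{projection}. This composes $d_0$ with a chart supported in $\Lambda_i$. Afterwards, in every generic extension,
\begin{equation}\label{small}
K_\xi(a)\in I_i(pd_0(a))\quad\text{for all }a.
\end{equation}
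If $i$ has no task, \eqref{small} holds for any $\xi$.

Let $d$ change only coordinate $i$, as follows. The positions outside $U_\xi$ receive the successive bits of $a(i)$. The positions belonging to $Z_n$, for $n\in B_\xi$ in increasing order, receive the values that make $d_0d(a)$ obey $n$ at $i$. These values are determined by $d_0(a)\rs i$ and the earlier positions, so the sections of $d$ are uniform. The map $d$ is local because $d_0$ is local and almost all $\varphi_n$ respect any given trace.

For each $k$ there is $k'$ with
$$L_k((pd_0d)_{i,a})\subseteq L_{k'}((pd_0)_{i,a})\cup K_\xi(a).$$
So $pd_0d\in\PP$ by \eqref{small}, and $B'=B_\xi$ works.

\medskip\noindent\emph{Case 2: $\gamma$ is a limit and $T_0$ is cofinal in it.} Take a countable $\cN$ containing all the data. Play the game of Proposition \ref{fusion} with $r=pd_0$ and $\cF=\{\mathrm{id},r,d_0,vd_0\}$. Choose increasing $\gamma_n\in\cN\cap\gamma$, cofinal in $\gamma$, such that $E_{n+1}\subseteq\gamma_n$ and, for $f\in\cF$, $f(a)\rs C_n$ depends only on $a\rs C_n$ and finitely many bits in coordinates below $\gamma_n$.

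Player II keeps a current infinite set in $\cN$, initially $B$. At move $t$ he shrinks it, retaining $F$ and its first $t$ elements. In round $n$ he gives answers $d$ supported in $\gamma_n$ such that $d_0cd$ is complete below $\gamma_n$, and therefore ready, for the current set.

We check that he can do this. Let $c$ be played in round $n$. By Proposition \ref{fusion}(1), $c$ is supported in $\gamma_n$, and if $n>0$ then $d_0c$ is complete below $\gamma_{n-1}\supseteq E_n$. At $j\notin E_n$, Proposition \ref{fusion}(2) shows that the sections of $d_0c$ and $vd_0c$ are those of a ready chart. So $d_0c$ is ready for the current set. The induction hypothesis for $\gamma_n$, applied in $\cN$, gives $d$ and the new set. By the choice of $\gamma_n$, he can then meet (A) by passing to a cell below $\gamma_n$.

Let $B'$ be the intersection of the sets he has kept. It is infinite and contains $F$. By Proposition \ref{fusion}(3), $d_0d^*$ is $B'$-complete below every $\gamma_n$.
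\end{proof}

\begin{proof}[Proof of Theorem \ref{reaping}]
Apply Lemma \ref{obey} with $\gamma=\lambda$, $B=\omega$, $F=\{0\}$ and $d_0$ the identity. The set $A=\bigcup\{A_n:0<n\in B'\}$ is dense in $O$, and $\chi$ has the value $\varepsilon$ on $A\times\ran d$. Hence $pd$ forces $A\subseteq\dot x$ if $\varepsilon=1$, and $A\cap\dot x=\emptyset$ if $\varepsilon=0$.
\end{proof}

\section{Killing irresolvable spaces.}

Let $G$ be $\PP$-generic, with generic point $y$. For closed $\Lambda$ write $G_\Lambda=G\cap\PP_\Lambda$.

\begin{lemma}\label{split}
Let $\Lambda$ be closed and $i\notin\Lambda$. Then $y(i)\notin V[G_\Lambda]$, and $y(i)$ splits every $I_i(y)$-positive set in $V[G_\Lambda]$.
\end{lemma}

\begin{proof}
Let $p\in G$ respect $\Lambda$ and put $a=p^{-1}(y)$. Let $l$ be literal for $p_{i,a}$, and let $q\in G_\Lambda$ extend $p^\Lambda$. We claim that each value of $\dot y(i)(l)$ is forced by some common extension of $p$ and $q$.

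Indeed, $a$ lies in the range of $d=(p^\Lambda)^{-1}q$. So the set of $a'$ for which $p_{i,d(a')}$ has the same literal at $l$ is non-empty. It is clopen and depends only on coordinates below $i$. Choose a cell $[\sigma]$ inside it which also gives the variable of this literal the desired value at coordinate $i$. Then $pd\iota_\sigma$ is as claimed.

If $p$ forced $\dot y(i)$ to equal a $\PP_\Lambda$-name $\dot z$, we would contradict the claim by taking $q$ to decide $\dot z(l)$. Suppose next that $p$ forces $\dot y(i)$ to be constant on $\dot A\setminus k$, with a given value, where $\dot A$ is a $\PP_\Lambda$-name and $A=\dot A[G]\notin I_i(y)$. Since $L_0(p_{i,a})\in I_i(y)$, some $l\in A\setminus k$ is literal. Taking $q$ to force $l\in\dot A$ again contradicts the claim.
\end{proof}

\begin{lemma}\label{reflect}
Let $\dot I$ be a $\PP$-name for a saturated ideal. There is a task $(\Lambda,\dot J)$ such that $\PP$ forces $\dot J=\dot I\cap V[\dot G_\Lambda]$.
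\end{lemma}

\begin{proof}
For suitable $M$, the models $M[G]$ and $V[G_{M\cap\lambda}]$ have the same reals. One inclusion holds because the antichains in $M$ are contained in $M$. The other holds because, by properness, each real of $V[G_{M\cap\lambda}]$ has a countable name, and this name belongs to $M$.

Take an increasing chain $\langle M_\alpha:\alpha<\omega_1\rangle$ of suitable models with $\dot I\in M_0$ and $M_\alpha\in M_{\alpha+1}$. Its union $M$ is suitable. Let $\Lambda=M\cap\lambda$. Let $\dot J$ consist of the pairs $(\dot A,p)$ where $\dot A$ is a countable $\PP_\Lambda$-name, of the form allowed in a candidate, and $p\in\PP_\Lambda$ forces $\dot A\in\dot I$. A maximal antichain deciding ``$\dot A\in\dot I$'' can be found in $M$. So $\dot J[G_\Lambda]=I\cap V[G_\Lambda]$, where $I=\dot I[G]$. This ideal is saturated in $V[G_\Lambda]$.

To verify (T), take a countable $R\subseteq\Lambda$. Choose $\alpha$ with $R\subseteq M_\alpha$, and $j\in\Lambda\setminus M_\alpha$. Let $L$ be as in (T), so that $L\in M_\alpha[G]$. Since $M[G]\prec H(\theta)^{V[G]}$, we have $L(\beta)\cap L(\beta')\in I$ for all distinct $\beta,\beta'$ in $V[G]$. By saturation, $\{\beta:L(\beta)\notin I\}$ is countable. It belongs to $M_\alpha[G]$ and is therefore a subset of it. By Lemma \ref{split}, $y(j)\notin M_\alpha[G]$. So $L(y(j))\in I$.
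\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
By Lemma \ref{projection}, Corollary \ref{proper} and Theorem \ref{reaping}, only $(\star_\lambda)$ and $2^\omega=\lambda$ remain. In $V[G]$, let $I$ be saturated and let $\mathcal A$ be a family of fewer than $\lambda$ $I$-positive sets. Take a task $(\Lambda,\dot J)$ for a name of $I$, by Lemma \ref{reflect}. Since $\cf(\lambda)>\omega_1$, the set $\Lambda$ is bounded, so $\lambda$ many coordinates have this task.

Each $A\in\mathcal A$ has a countable name, so $A\in V[G_{C_A}]$ for a closed $C_A$ of size $\omega_1$. Choose $i$ with the task $(\Lambda,\dot J)$ outside all the $C_A$. Then $I_i(y)\subseteq I$, and by Lemma \ref{split} the set $y(i)$ splits every member of $\mathcal A$.

Counting countable names gives $2^\omega\leq\lambda$. Lemma \ref{star} gives $2^\omega\geq\lambda$.
\end{proof}

\section{Other values of $\rnwd$.}

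Let $V_1=V[G]$ be the model of Theorem \ref{core}, and let $H$ be generic over $V_1$ for $\mathrm{Fn}(\kappa,2)$, the forcing adding $\kappa$ Cohen reals.

\begin{lemma}\label{cohenreap}
In $V_1[H]$, every $x\subseteq\Q$ contains or is disjoint from a somewhere dense set which belongs to $V[H]$.
\end{lemma}

\begin{proof}
By properness, $x\in V_1[H\rs K]$ for a countable $K\in V$. So it is enough to treat one Cohen real $z$, added by $2^{<\omega}$. In $V$, list all pairs of a basic open set and a binary string as $(U_n,t_n)$, and choose distinct $s_n\in U_n$.

We first find in $V$ a sequence of strings $t'_n\supseteq t_n$, with $|t_n'|\geq n$, such that $t'_n$ decides ``$s_n\in\dot x$''. For all $n,l$ there is a string $w_{n,l}$ such that $t\cat w_{n,l}$ decides this for every $t\in2^l$. Since $V_1$ is an $\omega^\omega$-bounding extension, we may assume that $|w_{n,l}|=g(n,l)\geq1$ with $g\in V$. Put $l_{n,0}=|t_n|$ and $l_{n,k+1}=l_{n,k}+g(n,l_{n,k})$. By the Sacks property, there is in $V$ a function listing, for each $n$, $2^n$ guesses at $\langle w_{n,l_{n,k}}:k<2^n\rangle$, one of them correct. We may assume that all entries have the right lengths. Obtain $t'_n$ by appending to $t_n$ the $k$-th entry of the $k$-th guess, for $k<2^n$ in order.

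The points $(s_n,t'_n\cat00\ldots)$ are dense in $\Q\times2^\omega$. Given a condition $t$, those in $\Q\times[t]$ form, in $V$, a homeomorphic copy of $\Q$. Colour the $n$-th point by the decision of $t'_n$. By Theorem \ref{core}, there is a set $A\in V$ of indices of one colour whose points are dense in some $O\times[t^*]$, with $O$ open and non-empty and $t^*\supseteq t$.

For non-empty open $O'\subseteq O$ and $t''\supseteq t^*$, infinitely many $n\in A$ have their point in $O'\times[t'']$, and the large ones satisfy $t'_n\supseteq t''$. Thus $t^*$ forces that $\{s_n:n\in A,\ t'_n\subseteq z\}$ is dense in $O$. This set lies in $V[z]$, and it is contained in $x$ or disjoint from it.
\end{proof}

\begin{lemma}\label{cohenstar}
$(\star_\lambda)$ holds in $V_1[H]$.
\end{lemma}

\begin{proof}
Work in $V_1$. Let $\dot I$ name a saturated ideal, and let $\dot A_\xi$, for $\xi<\mu<\lambda$, name $\dot I$-positive sets. The ideal $I=\{A:\ \Vdash\check A\in\dot I\}$ is saturated. Otherwise we could take uncountably many sets with pairwise intersections in $I$, each forced to be positive by some condition. By the countable chain condition, some generic filter would contain uncountably many of these conditions.

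Let $\dot A_\xi$ be an $\mathrm{Fn}(K_\xi,2)$-name with $K_\xi$ countable. For $t\in\mathrm{Fn}(K_\xi,2)$ put
$$A_{\xi,t}=\{n:\text{some }t'\leq t\text{ forces }n\in\dot A_\xi\}.$$
Since $t$ forces $\dot A_\xi\subseteq A_{\xi,t}$, this set is $I$-positive. By $(\star_\lambda)$ in $V_1$, one set splits all the $A_{\xi,t}$. By genericity it splits all the $\dot A_\xi[H]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{kurepa}, Theorem \ref{core} applies in $L$. The extension $V_1[H]$ preserves cofinalities and satisfies $2^\omega=\lambda$. By Lemmas \ref{cohenstar} and \ref{star}, it satisfies $\irr=\mathfrak i=\mathfrak u=\mathfrak u_\Q=\lambda$.

The model $V[H]$ has $\kappa^\omega=\kappa$ reals, so Lemma \ref{cohenreap} gives $\rnwd\leq\kappa$. The Cohen reals give $\mathsf{cov}(\mathcal M)\geq\kappa$. The remaining equalities follow from Proposition \ref{known}.
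\end{proof}

Theorem \ref{main} does not cover cardinals $\kappa$ of countable cofinality, or singular $\lambda$ of cofinality $\omega_1$. Also, since $(\star_\lambda)$ makes no use of the $T_3$ axiom, the construction raises $\mathfrak u$ and $\mathfrak u_\Q$ together with $\irr$.

\begin{question}
Is $\mathfrak u_\Q<\irr$ consistent?
\end{question}

\begin{thebibliography}{99}

\bibitem{BHH} B. Balcar, F. Hern\'andez-Hern\'andez and M. Hru\v{s}\'ak, \emph{Combinatorics of dense subsets of the rationals}, Fund. Math. 183 (2004), 59--80.

\bibitem{Bla} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BFK} J. Brendle, V. Fischer and Y. Khomskii, \emph{Definable maximal independent families}, Proc. Amer. Math. Soc. 147 (2019), 3547--3557; arXiv:1905.04756.

\bibitem{Bri} W. Brian, \emph{The Borel partition spectrum at successors of singular cardinals}, arXiv:2210.11962.

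\bibitem{Can} J. Cancino-Manr\'iquez, \emph{$Con(\mathfrak r_{\mathsf{nwd}}<\mathfrak{irr})$}, arXiv:2505.01004.

\bibitem{CHM} J. Cancino-Manr\'iquez, M. Hru\v{s}\'ak and D. Meza-Alc\'antara, \emph{Countable irresolvable spaces and cardinal invariants}, Topology Proc. 44 (2014), 189--196.

\bibitem{GS} M. Goldstern and S. Shelah, \emph{Ramsey ultrafilters and the reaping number---$\mathrm{Con}(\mathfrak r<\mathfrak u)$}, Ann. Pure Appl. Logic 49 (1990), 121--142.

\bibitem{GJ} M. Groszek and T. Jech, \emph{Generalized iteration of forcing}, Trans. Amer. Math. Soc. 324 (1991), 1--26.

\bibitem{HL} J. D. Halpern and H. L\"auchli, \emph{A partition theorem}, Trans. Amer. Math. Soc. 124 (1966), 360--367.

\bibitem{Kan} V. Kanovei, \emph{On non-wellfounded iterations of the perfect set forcing}, J. Symbolic Logic 64 (1999), 551--574.

\bibitem{Sch} M. Scheepers, \emph{Topological games and Ramsey theory}, Open Problems in Topology II, Elsevier, 2007.

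\bibitem{She} S. Shelah, \emph{$\mathrm{Con}(\mathfrak u>\mathfrak i)$}, Arch. Math. Logic 31 (1992), 433--443.

\bibitem{Tod} S. Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
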